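\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{\mathrm{proj}}

\begin{document}
\title{$\alpha_i$-Metric Graphs: Short Proofs, and a Central Vertex in Linear Time for $i=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dragan and Ducoffe (2023) proved that a central vertex of an $m$-edge $\alpha_1$-metric graph can be computed in $O(m^{1.71})$ time, and in $O(m)$ time if the graph is $(\alpha_1,\Delta)$-metric. We replace their two algorithms by a single one, which has a short, self-contained analysis and runs in $O(m)$ time on every $\alpha_1$-metric graph. This answers one of their questions. We also give short proofs of their other principal results: the center of an $\alpha_i$-metric graph has diameter at most $3i+2$ (at most $3$ for $i=1$), and the radius, the diameter and all eccentricities can be approximated in linear time with additive error $O(i)$.
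\medskip

{\it Keywords:} $\alpha_i$-metric; center; radius; eccentricity; convex disks; linear-time algorithms.
\end{abstract}

\section{Introduction}

In a tree, two shortest paths that overlap in an end edge combine into a shortest path. The $\alpha_i$-metric property, studied by Yushmanov and Chepoi~\cite{YC}, allows the combined path to be too long by at most $i$.

Throughout, $G=(V,E)$ is a finite connected simple graph with $m\ge1$ edges and distance function $d$. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, and $D(v,r)$ for the \emph{disk} $\{u: d(u,v)\le r\}$. The \emph{interval} $I(u,v)$ is the union of all shortest $(u,v)$-paths, and its \emph{slices} are the sets $S_k(u,v)=\{x\in I(u,v): d(u,x)=k\}$. A set is \emph{convex} if it contains the interval between any two of its vertices. We abbreviate $S_1(a,v)$ to $P(a,v)$; these are the neighbors of $a$ that are closer to $v$. The graph is \emph{$\alpha_i$-metric} if, for all vertices $a,u,v$,
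\begin{equation}\label{alpha}
b\in P(a,v)\ \text{ and }\ d(u,b)>d(u,a)\quad\Longrightarrow\quad d(u,v)\ge d(u,a)+d(a,v)-i .
\end{equation}
An $\alpha_1$-metric graph is \emph{$(\alpha_1,\Delta)$-metric} if $P(x,s)\cap P(w,s)\neq\emptyset$ whenever $xw$ is an edge with $d(x,s)=d(w,s)$. Chordal graphs are examples.

The \emph{eccentricity} of $v$ is $e(v)=\max_u d(u,v)$, and $F(v)$ is the set of vertices attaining this maximum. The least and the greatest eccentricity are $rad(G)$ and $diam(G)$. Vertices of eccentricity $rad(G)$ are \emph{central} and form the \emph{center} $C(G)$.

\medskip\noindent
{\bf Related work.}
Chepoi and Dragan~\cite{CD} found a central vertex of a chordal graph in linear time. The results reproved here are due to Dragan and Ducoffe~\cite{DD}. Their algorithms for $\alpha_1$-metric graphs rest on a classification of the local minima of the eccentricity function, which uses an equality case of~(\ref{alpha}) from~\cite{BC}. The $O(m^{1.71})$ algorithm also needs distance-two gates, triangle detection by fast matrix multiplication, and a split according to degrees. The $(\alpha_1,\Delta)$-metric graphs are handled by a separate algorithm.

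Disks of $\alpha_1$-metric graphs are convex~\cite{YC}. Chalopin, Chepoi and Giocanti~\cite{CCG} described the triangles and pentagons of graphs with convex disks, and a randomized $\tilde O(m^{3/2})$ algorithm for finding a central vertex of such a graph is given in~\cite{CCDDV}. The $\alpha_1$-metric graphs lie between the $\frac12$-hyperbolic and the $1$-hyperbolic graphs~\cite{BC,DDhyp}. The complexity of finding a central vertex in graphs of small hyperbolicity is the subject of~\cite{Du}.

\medskip\noindent
{\bf Our Contribution.}
Section~\ref{sec:general} treats arbitrary $i$. It proves $diam(C(G))\le 3i+2$ from two direct applications of~(\ref{alpha}) (Theorem~\ref{th:center}). It then derives all the approximations from one choice of a vertex (Theorem~\ref{th:approx}). The linear-time error for the radius becomes $2i+1$, in place of $4i+(i+1)/2+2$ in~\cite{DD}.

Section~\ref{sec:one} treats $i=1$. We prove $diam(C(G))\le3$ (Theorem~\ref{th:three}) and then the main result, that \emph{a central vertex can be computed in linear time} (Theorem~\ref{th:main}). The proof has three ingredients.
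\begin{itemize}
\item A vertex either has a gate on a given clique or is equidistant from the whole clique. This lets us optimize over a clique in linear time.
\item If a clique contains a neighbor of a vertex of small eccentricity, then one such optimization locates a neighbor of such a vertex, unless a pentagon intervenes.
\item A pentagon points to a new clique, on which no second pentagon can intervene.
\end{itemize}
None of the tools from~\cite{DD} listed above is needed, and everything is proved from~(\ref{alpha}).

Several auxiliary facts are known and are reproved for completeness. Lemmas~\ref{lm:slice} and~\ref{lm:thin} are from~\cite{DD}; for the latter we rearrange their argument so that it needs no preparatory lemma. Inequality~(\ref{far}) and the extremal choice in the proof of Theorem~\ref{th:three} also come from~\cite{DD}. Local search by counting gates follows~\cite{CD,DD}. Lemma~\ref{lm:convex} is due to~\cite{YC}. Corollary~\ref{cor:U} and Lemma~\ref{lm:pent} are forms of the interval neighborhood and triangle-pentagon conditions of~\cite{CCG}.

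\section{The case of $\alpha_i$-metric graphs with arbitrary $i\ge0$}\label{sec:general}

In this section $G$ is $\alpha_i$-metric. We start with two lemmas.

\begin{lemma}\label{lm:slice}
Let $0\le k\le d(x,y)$ and put $h(v)=\max\{d(v,x)-k,\ d(v,y)-d(x,y)+k\}$. Then every vertex $v$ is within distance $h(v)+i$ of $S_k(x,y)$.
\end{lemma}
\begin{proof}
Let $c$ be a vertex of the slice closest to $v$. If $c=v$, then $h(v)=0$. Otherwise a vertex of $P(c,v)$ lies outside the slice, so it is farther than $c$ from $x$ or from $y$. Apply~(\ref{alpha}) with $a=c$ and with $u=x$ or $u=y$, accordingly. \qed
\end{proof}

\begin{lemma}\label{lm:flat}
Let $z\in I(x,y)$, $d(z,y)\ge i+1$ and $d(y,v)\le d(z,v)$. Then $d(c,v)\ge d(z,v)$ for every $c\in I(x,z)$.
\end{lemma}
\begin{proof}
Put $r=d(z,v)$. If $d(c,v)<r$, a shortest path from $z$ to $c$ passes at some point from a vertex $a$ with $d(a,v)=r$ to a vertex $b\in P(a,v)$. This path leads away from $y$, so $d(y,b)>d(y,a)\ge i+1$. Now~(\ref{alpha}) gives $d(y,v)>r$, a contradiction. \qed
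\end{proof}

\subsection{The diameter of the center}

\begin{theorem}\label{th:center}
If $z\in I(x,y)$, $d(x,z)\ge 2i+2$ and $d(z,y)\ge i+1$, then $e(z)<\max\{e(x),e(y)\}$. In particular, $diam(C(G))\le 3i+2$.
\end{theorem}
\begin{proof}
Suppose that $e(x),e(y)\le e(z)$, and take $v\in F(z)$. Lemma~\ref{lm:slice}, applied to $S_{i+1}(x,z)$, gives a vertex $c\in I(x,z)$ with $d(c,v)\le e(z)-(i+1)+i<d(z,v)$. This contradicts Lemma~\ref{lm:flat}. Between two central vertices at distance at least $3i+3$ we would therefore find a vertex of eccentricity less than $rad(G)$. \qed
\end{proof}

\subsection{Approximating the radius, the diameter and all eccentricities}

\begin{lemma}\label{lm:thin}
Any two vertices of a slice $S_k(u,v)$ are at distance at most $i+1$.
\end{lemma}
\begin{proof}
Take the least $k$ for which there are $x,y\in S_k(u,v)$ with $d(x,y)\ge i+2$. Let $x'\in P(x,u)$ and $y'\in P(y,u)$. Both are one unit farther from $v$ than $x$ and $y$ are. If $x'\in P(x,y)$, then~(\ref{alpha}) gives $d(v,y)\ge d(v,x)+2$, which is false. So $d(x',y)\ge i+2$. If $y'\in P(y,x')$, then~(\ref{alpha}) gives $d(v,x')\ge d(v,y)+2$, which is also false. So $d(x',y')\ge i+2$, contrary to the choice of $k$. \qed
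\end{proof}

\begin{theorem}\label{th:approx}
Let $y\in V$, $x\in F(y)$, $k=\lfloor e(x)/2\rfloor$ and $c\in S_k(x,y)$. Then
\[ e(c)\le rad(G)+2i+1,\qquad e(x)\ge diam(G)-3i-2, \]
and every vertex $v$ satisfies
\[ e(v)\le d(v,c)+e(c)\le e(v)+4i+2+\max\{1,\ e(x)-e(y)\}. \]
\end{theorem}
\begin{proof}
Put $k'=e(x)-k$. Since $e(x)\le 2\,rad(G)$, we have $k\le k'\le rad(G)\le d(x,y)$, so $c$ exists. As $d(x,y)=e(y)$, the function $h$ of Lemma~\ref{lm:slice} is bounded by $k'$. By Lemmas~\ref{lm:slice} and~\ref{lm:thin}, for all $u$ and $v$,
\[ d(v,c)\le h(v)+2i+1,\qquad d(u,v)\le h(u)+h(v)+3i+1 . \]
Hence $e(c)\le k'+2i+1$ and $diam(G)\le 2k'+3i+1\le e(x)+3i+2$. Finally, $d(v,c)+e(c)\le h(v)+k'+4i+2$, and $h(v)+k'\le e(v)+\max\{k'-k,\ e(x)-e(y)\}$. The lower bound on $d(v,c)+e(c)$ is the triangle inequality. \qed
\end{proof}

\begin{corollary}
In $O(m)$ time one can approximate the radius, the diameter and all eccentricities with additive errors $2i+1$, $3i+2$ and $7i+4$, respectively. In $O((i+1)m)$ time the last error can be reduced to $4i+3$.
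\end{corollary}
\begin{proof}
Choose $y$ farthest from an arbitrary vertex. Then $e(y)\ge diam(G)-3i-2$ by Theorem~\ref{th:approx}, so $e(x)-e(y)\le3i+2$. Four breadth-first searches give all the estimates. For the second claim, replace $y$ by $x$ as long as $e(x)>e(y)$. This happens at most $3i+2$ times. \qed
\end{proof}

\section{The case of $\alpha_1$-metric graphs}\label{sec:one}

From now on $G$ is $\alpha_1$-metric.

\begin{lemma}\label{lm:convex}
Every disk is convex. Moreover:
\begin{itemize}
\item[{\rm(A)}] every set $P(a,v)$ is a clique, and so $G$ has no induced $C_4$;
\item[{\rm(B)}] if $p,q$ are adjacent and $K$ is a clique, then one of $N[p]\cap K$ and $N[q]\cap K$ contains the other.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that a shortest path from $x\in D(v,r)$ leaves this disk and re-enters it along an edge $ab$. Then~(\ref{alpha}) gives $d(x,v)\ge d(x,a)+(r+1)-1>r$, which is absurd. Two nonadjacent vertices of $P(a,v)$ would have $a$ in their interval, against the convexity of $D(v,d(a,v)-1)$. This proves~(A). A failure of~(B) yields an induced $C_4$ on $p$, $q$ and two vertices of $K$. \qed
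\end{proof}

\subsection{The diameter of the center for $i=1$}

\begin{theorem}\label{th:three}
If $d(x,y)=4$, then some $c\in S_2(x,y)$ has $e(c)<\max\{e(x),e(y)\}$. In particular, $diam(C(G))\le3$.
\end{theorem}
\begin{proof}
Put $r=\max\{e(x),e(y)\}$ and $M=S_2(x,y)$. By convexity, eccentricities in $M$ are at most $r$. Suppose that they all equal $r$.

Let $c\in M$ and $v\in F(c)$. By Lemma~\ref{lm:flat}, $I(x,c)$ avoids $D(v,r-1)$; in particular $d(x,v)=r$. We claim that \emph{every $p\in P(x,v)$ lies in $P(x,y)\setminus N(c)$.} Indeed, $p\notin I(x,c)$, so $d(p,c)\ge2$. If $d(p,c)=3$, then~(\ref{alpha}) gives $d(c,v)\ge r+1$. So $d(p,c)=2$. If now $d(p,y)=4$, then $c\in I(p,y)$, and Lemma~\ref{lm:flat} gives $d(p,v)\ge r$. So $d(p,y)=3$, as claimed.

Choose $c\in M$ with $|F(c)|$ minimum, and take $v\in F(c)$ and $t\in P(c,v)$. By~(\ref{alpha}), $t$ is no farther than $c$ from $x$ or from $y$, so $t\in M$. As $v\notin F(t)$, there is a vertex $s\in F(t)\setminus F(c)$, and then $c\in P(t,s)$. By~(B), $c$ and $t$ have a common neighbor $a$ in the clique $P(x,y)$. Since $a\in I(x,c)\cap I(x,t)$, we have $d(a,v)=d(a,s)=r$.

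Take $p\in P(x,v)$ and $p'\in P(x,s)$. By the claim, both lie in $P(x,y)$, so $p,t\in P(a,v)$ and $p',c\in P(a,s)$. By~(A), $pt$ and $p'c$ are edges. By the claim, $pc$ and $p't$ are not. This contradicts~(B) for $c$, $t$ and the clique $P(x,y)$.

Finally, $C(G)$ is an intersection of disks and hence convex. If its diameter exceeded $3$, it would contain two vertices at distance exactly $4$, which the first assertion forbids. \qed
\end{proof}

\subsection{Computing a central vertex in linear time}

\subsubsection{Gates on a clique.}
Let $K$ be a clique and $v\notin K$. Denote by $\pr(v)$ the set of vertices of $K$ closest to $v$. A \emph{gate} of $v$ is a vertex $g$ with $d(v,g)=d(v,K)-1$ and $N(g)\cap K=\pr(v)$.

\begin{lemma}\label{lm:gate}
Every $v\notin K$ has a gate or satisfies $\pr(v)=K$. In total $O(m)$ time we can label each $v\notin K$ either with a gate or with a symbol $*$, where $*$ is used only if $\pr(v)=K$.
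\end{lemma}
\begin{proof}
We use induction on $k=d(v,K)$. If $k=1$, then $v$ is its own gate. For $k\ge2$, call the neighbors of $v$ at distance $k-1$ from $K$ its \emph{parents}. Then $\pr(v)$ is the union of the projections of the parents. Let $a$ be a parent with the largest projection.

Suppose that another parent $b$ is not adjacent to $a$. For each $y\in K$, the disk $D(y,k)$ contains $a$ and $b$, and hence $v$. So $\pr(v)=K$, and we label $v$ with $*$.

Otherwise we claim that $\pr(v)=\pr(a)$, so that $v$ can inherit the label of $a$. If not, there are a parent $b$ and a vertex $y\in\pr(b)\setminus\pr(a)$. By the choice of $a$, there is also $y'\in\pr(a)\setminus\pr(b)$. Then~(\ref{alpha}), applied to the edge $yy'$, gives $d(a,b)\ge 2k-2\ge2$, although $a$ and $b$ are adjacent.

To compute the labels, process the layers of a breadth-first search from $K$, storing $|\pr(v)|$ for every $v$. In each layer, group the vertices by their chosen parent $a$. For each group, mark $N[a]$, scan the parents of the members, and remove the marks. Each adjacency list is read $O(1)$ times. \qed
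\end{proof}

For $d(x,s)\ge2$, let $U(x,s)$ consist of those vertices of $S_2(x,s)$ that are adjacent to all other vertices of $S_2(x,s)$. This set is a clique. It can be computed in $O(m)$ time by two breadth-first searches and a count of degrees within the slice.

\begin{corollary}\label{cor:U}
Some vertex of $U(x,s)$ is adjacent to all of $P(x,s)$.
\end{corollary}
\begin{proof}
The projection of $s$ on the clique $P(x,s)\cup\{x\}$ is $P(x,s)$, which is a proper subset. So $s$ has a gate $g$, and $g\in S_2(x,s)$. Any other $g'\in S_2(x,s)$ has a neighbor $p\in P(x,s)$. Then $g,g'\in P(p,s)$ are adjacent by~(A). \qed
\end{proof}

\subsubsection{Pentagonal edges.}
Call an edge $xw$ \emph{$s$-pentagonal} if $d(x,s)=d(w,s)$ and $P(x,s)\cap P(w,s)=\emptyset$. This forces $d(x,s)\ge2$. An $(\alpha_1,\Delta)$-metric graph has no such edges, so the next two lemmas are not needed for that class.

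\begin{lemma}\label{lm:pent}
If $xw$ is $s$-pentagonal, then no edge joins $P(x,s)$ to $P(w,s)$, and $S_2(x,s)=S_2(w,s)$.
\end{lemma}
\begin{proof}
Let $k=d(x,s)$, $p\in P(x,s)$ and $z\in P(w,s)$. Neither $pw$ nor $zx$ is an edge, so by~(A) neither is $pz$. The path $p,x,w,z$ leaves the convex set $D(s,k-1)$, so $d(p,z)=2$.

Given $g\in S_2(x,s)$, choose $p$ adjacent to $g$. If $d(g,z)=3$, then~(\ref{alpha}), applied to $g\in P(p,s)$, gives $d(z,s)\ge k$, which is false. So $D(g,2)$ contains $x$ and $z$, and hence $w$. Thus $g\in S_2(w,s)$. The reverse inclusion follows by symmetry. \qed
\end{proof}

\begin{lemma}\label{lm:two}
Let $xw$ be $s$-pentagonal. Let $y,g\in U(x,s)$ be distinct, with $g$ adjacent to all of $P(w,s)$. If $P(g,t)$ meets $P(w,s)$, then $yg$ is not $t$-pentagonal.
\end{lemma}
\begin{proof}
Let $k=d(x,s)$, and call the distance from a vertex to $s$ its \emph{level}. By Lemma~\ref{lm:pent}, $S=S_2(x,s)$ consists of the vertices of level at most $k-2$ in $D(x,2)$, and equally of those in $D(w,2)$. By~(B), $y$ and $g$ have a common neighbor $p\in P(x,s)$. Fix $z\in P(g,t)\cap P(w,s)$.

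Suppose that $yg$ is $t$-pentagonal, and take $c\in P(z,t)$. Then
\begin{equation}\label{avoid}
N[c]\cap S=\emptyset ,
\end{equation}
because a vertex of this intersection would be closer to $t$ than $y$ and $g$ are, and adjacent to both.

By Lemma~\ref{lm:pent}, $c\in S_2(y,t)$, so $c$ has a neighbor $z'\in P(y,t)$; by the same lemma, $c\in I(z,z')$. Being neighbors of $g$ and $y$ respectively, $z$ and $z'$ lie in $D(s,k-1)\cap D(p,2)$. Hence so does $c$. Next, $D(c,2)$ contains $p$ and $w$, and hence $x$. By~(\ref{avoid}), $c$ has level $k-1$, and a vertex $u\in P(c,s)$ satisfies $d(u,x)=d(u,w)=3$.

If $d(u,p)=3$, then~(\ref{alpha}), applied to $u\in P(c,s)$, gives $d(p,s)\ge k$, which is false. So $u$ and $p$ have a common neighbor $a$. Both $a$ and $c$ lie in the clique $P(u,x)$, so $a\in N[c]$. By~(\ref{avoid}), $a$ has level $k-1$.

We claim that $a$ has a neighbor $b\in P(w,s)$. The disk $D(a,2)$ contains $x$ and $z$, and hence $w$. As $d(u,w)=3$, we get $d(a,w)=2$. Let $b$ be a common neighbor of $a$ and $w$. If $b$ has level $k-1$, we are done. Otherwise $b$ has level $k$, and it is adjacent to $z$ because $b,z\in P(w,u)$. Then $a,z\in P(b,s)$ are adjacent, and we replace $b$ by $z$.

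By Lemma~\ref{lm:pent}, $p$ and $b$ are nonadjacent. So their common neighbors $a$ and $g$ are adjacent, by~(A). On the other hand, $u$ and $g$ are nonadjacent, since otherwise $g\in P(u,x)\subseteq N[c]$, contrary to~(\ref{avoid}). Thus $a\in I(u,g)$. But $u$ and $g$ have level $k-2$ and $a$ has level $k-1$, which contradicts the convexity of $D(s,k-2)$. \qed
\end{proof}

\subsubsection{Local search on a clique.}
Fix an integer $\rho\ge1$ and put
\[ Z=\{z: e(z)\le\rho\},\qquad \varphi(y)=\sum_{v\in V}\max\{0,\ d(y,v)-\rho\}. \]
Thus $Z$ is the zero set of $\varphi$. We write $N[Z]$ for the set of vertices in $Z$ or adjacent to it.

If $z\in Z$, $w\in P(z,y)$ and $d(w,v)>\rho$, then $d(w,v)=\rho+1$ and $z\in P(w,v)$. In this situation~(\ref{alpha}) gives
\begin{equation}\label{far}
d(y,v)\ge d(y,w)+\rho .
\end{equation}

\begin{lemma}\label{lm:min}
A vertex minimizing $\varphi$ over a clique $K$ can be found in $O(m)$ time.
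\end{lemma}
\begin{proof}
Let $y\in K$. A vertex $v$ with $d(v,K)<\rho$ contributes $0$ to $\varphi(y)$. Any other $v$ contributes $d(v,K)-\rho$, plus $1$ if $y\notin\pr(v)$. Compute the labels of Lemma~\ref{lm:gate}; the contribution of a vertex labeled $*$ does not depend on $y$. Give each vertex $g$ a weight, namely the number of vertices $v$ with label $g$ and $d(v,K)\ge\rho$. Now choose $y\in K$ so that $N(y)$ has the largest total weight. \qed
\end{proof}

To \emph{probe} a clique $K$ means to choose, in this order,
\begin{itemize}
\item a vertex $y\in K$ minimizing $\varphi$;
\item a vertex $t\in F(y)$;
\item a vertex $q\in P(y,t)$ maximizing $|N[q]\cap K|$.
\end{itemize}
This takes $O(m)$ time. The probe \emph{succeeds} if $y$ or $q$ lies in $N[Z]$.

\begin{lemma}\label{lm:probe}
Let $K$ contain a neighbor $w$ of a vertex $z\in Z$. If a probe $(y,t,q)$ of $K$ does not succeed, then $yw$ is a $t$-pentagonal edge and $z\in P(w,t)$.
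\end{lemma}
\begin{proof}
Since $y\notin N[Z]$, we have $d(y,z)=2$ and $w\in P(z,y)$. By~(\ref{far}), each term of $\varphi(y)$ is at least the corresponding term of $\varphi(w)$. By the choice of $y$, corresponding terms are equal. As $d(y,t)>\rho$, it follows that $d(y,t)=d(w,t)=\rho+1$ and $z\in P(w,t)$.

If $yw$ is not $t$-pentagonal, then some vertex of the clique $P(y,t)$ is adjacent to $w$. By~(B) and the choice of $q$, so is $q$. Then $q,z\in P(w,t)$, and $q\in N[z]$ by~(A), a contradiction. \qed
\end{proof}

\begin{corollary}\label{cor:probe}
If $xw$ is $s$-pentagonal and $P(w,s)$ contains a vertex $z\in Z$, then every probe of $U(x,s)$ succeeds.
\end{corollary}
\begin{proof}
By Lemma~\ref{lm:pent}, $U(x,s)=U(w,s)$. By Corollary~\ref{cor:U}, this clique contains a vertex $g$ adjacent to all of $P(w,s)$, and in particular to $z$. If a probe $(y,t,q)$ did not succeed, then by Lemma~\ref{lm:probe} the edge $yg$ would be $t$-pentagonal with $z\in P(g,t)$. Lemma~\ref{lm:two} excludes this. \qed
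\end{proof}

\subsubsection{The algorithm.}

\begin{theorem}\label{th:main}
A central vertex of an $\alpha_1$-metric graph with $m$ edges can be computed in $O(m)$ time.
\end{theorem}
\begin{proof}
Theorem~\ref{th:approx} provides a vertex of eccentricity at most $rad(G)+3$ in $O(m)$ time. It therefore suffices to give an $O(m)$-time procedure which, given $x$, either finds a vertex of smaller eccentricity or correctly declares $x$ central. At most four calls are then made.

If $e(x)=1$, then $x$ is central. Otherwise put $\rho=e(x)-1$, take $s\in F(x)$, and proceed as follows.
\begin{enumerate}
\item Probe $P(x,s)$, obtaining $(y_1,t_1,q_1)$. If $y_1\in Z$, return $y_1$.
\item Probe $U(x,s)$ and $U(y_1,t_1)$, obtaining $(y_2,t_2,q_2)$ and $(y_3,t_3,q_3)$.
\item For each $v\in\{y_1,y_2,y_3,q_1,q_2,q_3\}$, take $t\in F(v)$ and minimize $\varphi$ over the clique $P(v,t)\cup\{v\}$. If one of the six minimizers lies in $Z$, return it. Otherwise declare $x$ central.
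\end{enumerate}
The cliques in Step~2 are defined because $d(x,s)$ and $d(y_1,t_1)$ exceed $\rho\ge1$. The running time is $O(m)$.

Assume that $x$ is not central, that is, $Z\ne\emptyset$. If $v\in N[Z]$, then the clique $P(v,t)\cup\{v\}$ of Step~3 meets $Z$, so its minimizer lies in $Z$. Hence we only have to show that one of the probes succeeds.

Let $z\in Z$ be closest to $x$, and let $w\in P(z,x)$. As $w\notin Z$, inequality~(\ref{far}) gives $e(x)\ge d(x,w)+\rho$, so $d(x,z)\le2$. If $d(x,z)=1$, then $z\in P(x,s)$ and Step~1 returns a vertex of $Z$. So let $d(x,z)=2$. Then either $w\in P(x,s)$, or $d(w,s)=\rho+1$ and $z\in P(w,s)$.

If $xw$ is $s$-pentagonal, the probe of $U(x,s)$ succeeds by Corollary~\ref{cor:probe}. Otherwise $P(x,s)$ contains a neighbor $w'$ of $z$: take $w$ itself in the first case, and a vertex of $P(x,s)\cap P(w,s)$ in the second, using~(A). By Lemma~\ref{lm:probe}, either the probe of $P(x,s)$ succeeds, or $y_1w'$ is $t_1$-pentagonal and $z\in P(w',t_1)$. In the latter event the probe of $U(y_1,t_1)$ succeeds by Corollary~\ref{cor:probe}. \qed
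\end{proof}

\section{Concluding remarks}

Theorem~\ref{th:main} contains both central-vertex theorems of~\cite{DD} and answers Question~2(iv) there. For $(\alpha_1,\Delta)$-metric graphs, Step~2 of the procedure can be deleted. The secondary results of~\cite{DD}, such as the description of local minima and of disks containing the center, are neither used nor reproved here. Two questions are left open by these arguments.
\begin{enumerate}
\item Can the bound $3i+2$ be lowered to $2i+1$ for $i\ge1$, as asked in~\cite{DD}, or to $i+2$, as conjectured in~\cite{YC}?
\item Can a central vertex be found in linear time in every graph with convex disks? The bound of three improvements in Theorem~\ref{th:main} depends on Theorem~\ref{th:approx}, which uses more than convexity.
\end{enumerate}

\end{document}
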